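# Sharp bounds for the singular sets of convex hypersurfaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Smith proved that the singular set of a limit of convex hypersurfaces of constant $K$-curvature in $\mathbb H^{m+1}$ is a union of totally geodesic faces. For every convex curvature function $K$, we determine exactly which face dimensions occur, by an integral test on $K$. The same test characterizes the functions $K$ that admit a purely interior curvature estimate. It also characterizes those for which the ideal Plateau problem is solvable for all non-degenerate boundary data. When $K$ is comparable to a monomial in the ordered principal curvatures, we find the optimal bound for the Hausdorff dimension of the singular set. For $\sigma_m/\sigma_l$ with $1\le l\le m-3$, this bound is $m-2(m-1)/(m-l)$.

## 1. Introduction

Let $m\ge2$. A *convex curvature function* is a continuous, symmetric, concave function $K$ on $[0,\infty)^m$, homogeneous of degree one, with $K(1,\dots,1)=1$. It vanishes on the boundary of the cone and is smooth with $\partial_iK>0$ in the interior.

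Fix $\kappa>0$ and an open set $\Omega\subset\mathbb H^{m+1}$. Let $X\subset\mathbb H^{m+1}\cup\partial_\infty\mathbb H^{m+1}$ be closed and convex, with non-empty interior. We call $X$ a *smooth solution* in $\Omega$ if $\partial X\cap\Omega$ is smooth with $K$-curvature $\kappa$. We call it a *limit solution* if it is a Hausdorff limit of smooth solutions. Its singular set $\operatorname{Sing}X$ consists of the points of $\partial X\cap\Omega$ near which it is not a smooth solution.

### Known results

Building on Sheng–Urbas–Wang [SUW], Smith [S1, Theorem 1.1] proved that, for convex $\Omega$, the singular set is a union of faces of the convex hull of a closed subset of $\partial\Omega$. This leaves open whether singularities occur for a given $K$, which dimensions the faces have, and how large their union is. Answers are known for particular equations.

- **Monge–Ampère.** Interior estimates hold for $m=2$ (Heinz [He]) and fail for $m\ge3$ (Pogorelov [P]). Faces have dimension less than $m/2$ (Caffarelli [C]). The singular set is $\mathcal H^{m-1}$-null, and this exponent is optimal (Mooney [M]). Hu [Hu] extended Mooney's theorem to convex solutions of $\sigma_k(D^2u)=1$.
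- **Quotients.** For $(\sigma_m/\sigma_l)(D^2u)$, Lu [Lu] proved interior estimates when $m-l\le2$ and gave singular solutions when $m-l\ge3$. For curvature quotients, Liu proved the estimate for $m-l=2$ [L1] and gave singular solutions for $m-l\ge3$ [L2]. Further interior estimates, including sufficient structural conditions, appear in [HM, LW, W].
- **Ideal Plateau problem.** For general $K$, it is solvable for $C^2$ boundaries (Guan–Spruck–Xiao [GSX]) and under an exterior ball condition [S1, Theorem 6.2]. For Gauss curvature in $\mathbb H^3$, arbitrary Jordan curves are allowed [RS].

To my knowledge, no necessary and sufficient condition on a general $K$ was known, nor was the optimal Hausdorff dimension for the quotients.

### New results

Write $\lambda^{[k]}$ for $k$ copies of $\lambda$. For $1\le k\le m-1$, $\varepsilon>0$ and $0<s\le1$, set
$$
b_{k,\varepsilon}(s)=\max\Big\{b\in[0,1]:\ K\big((bs^2)^{[k]},\,b,\,1^{[m-k-1]}\big)\le\varepsilon s\Big\}.
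$$
Let $d(K)$ be the largest $k$ such that
$$
\int_0^1 b_{k,\varepsilon}(s)\,\frac{ds}{s}<\infty\quad\text{for some }\varepsilon>0, \tag{1}
$$
with $d(K)=0$ if there is none. Since $b_{k,\varepsilon}\le b_{k+1,\varepsilon}$, condition (1) holds exactly for $1\le k\le d(K)$.

Let $S_k(X)$ be the set of points of $\partial X\cap\Omega$ that are centres of $k$-dimensional totally geodesic discs in $\partial X$. By [S1], $S_1(X)=\operatorname{Sing}X$.

**Theorem 1.** *Let $K$ be any convex curvature function and let $\kappa>0$.*

*(a) Every limit solution has $S_k(X)=\emptyset$ for $k>d(K)$. Thus the singular faces in Smith's theorem have dimension at most $d(K)$.*

*(b) For each $1\le k\le d(K)$, some limit solution in a convex open set has a singular face of dimension exactly $k$.*

*(c) The following estimate holds if and only if $d(K)=0$. Whenever $X$ is a smooth solution in $B(x_0,R)$, $x_0\in\partial X$, and $X\cap B(x_0,R)$ contains a ball of radius $r$, the principal curvatures at $x_0$ are at most $C(K,\kappa,r,R)$.*

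For surfaces, the test says that singularities occur if and only if
$$
\int_0^1\frac{ds}{K(s^2,1)}<\infty. \tag{2}
$$
The test detects logarithmic factors. For $p\ge0$, the convex curvature function
$$
K=c_p\int_{\mathbb R}\frac{\lambda_1\lambda_2\,(1+|\tau|)^p}{e^\tau\lambda_1+e^{-\tau}\lambda_2}\,d\tau
$$
satisfies $K(s^2,1)\asymp s(1+|\log s|)^p$. It therefore admits singularities exactly when $p>1$. Here $\asymp$ means equality up to bounded positive factors.

Say that $K$ has *monomial type* if
$$
K(\lambda)\asymp\lambda_1^{a_1}\cdots\lambda_m^{a_m}\qquad(0<\lambda_1\le\dots\le\lambda_m),
$$
where $a_i\ge0$ and $\sum a_i=1$. Necessarily $a_1>0$. Every convex curvature function that is a product of real powers of elementary symmetric polynomials has monomial type. Put $A_k=a_1+\dots+a_k$. For $A_k<1/2$, define
$$
\mathcal P_k=\Big\{0\le\beta_{k+1}\le\dots\le\beta_m\le1:\ \sum_{i>k}a_i\beta_i\ge A_k\Big\},\qquad
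\Delta_k=k+\max_{\beta\in\mathcal P_k}\sum_{i>k}\frac{1-\beta_i}{1+\beta_i}.
$$

**Theorem 2.** *Let $K$ have monomial type, and let $\kappa>0$. Then $k\le d(K)$ if and only if $A_k<1/2$. For such $k\ge1$:*

*(a) For every limit solution, $S_k(X)$ has $\sigma$-finite $\mathcal H^{\Delta_k}$-measure, and $\operatorname{Sing}X$ has locally finite $\mathcal H^{\Delta_1}$-measure in $\Omega$.*

*(b) The supremum of $\dim_{\mathcal H}S_k(X)$ over all limit solutions equals $\Delta_k$.*

*In particular, let $K$ be the normalized quotient $(\sigma_m/\sigma_l)^{1/(m-l)}$, $0\le l<m$. Then $k$-dimensional faces occur exactly for $k<(m-l)/2$, and*
$$
\Delta_k=m-\min\Big\{k+l,\ \frac{2k(m-k)}{m-l}\Big\}. \tag{3}
$$

For $1\le l\le m-3$ this gives $\Delta_1=m-2(m-1)/(m-l)$, which need not be an integer. For $l=0$ it recovers Mooney's exponent; in that case his conclusion of zero measure is stronger than (a).

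A *Plateau solution* for a closed set $E\subset\partial_\infty\mathbb H^{m+1}$ is a smooth solution $X$ in $\mathbb H^{m+1}$ with $X\cap\partial_\infty\mathbb H^{m+1}=E$.

**Theorem 3.** *Let $K$ be any convex curvature function, let $0<\kappa<1$, and let $E$ be a non-empty proper closed subset of the sphere $\partial_\infty\mathbb H^{m+1}$.*

*(a) If $d(K)=0$ and $E$ lies in no round hypersphere, then a Plateau solution exists.*

*(b) For any $K$, a Plateau solution exists if*
$$
\limsup_{x\to y}\frac{\operatorname{dist}(x,E^c)}{\operatorname{dist}(x,y)}>\sqrt{1-\kappa^2}\qquad\text{for every }y\in\partial E .
$$

*(c) If $d(K)\ge1$, there is $c_K>0$ such that, for $0<a\le1$ and $\kappa\le c_Ka$, there is no Plateau solution for the cone*
$$
E_a=\{(z,t)\in\mathbb R^{m-1}\times\mathbb R:\ t\ge a|z|\}\cup\{\infty\}.
$$

Part (b) includes the exterior ball condition, all $C^1$ domains, and Lipschitz domains with constant at most $\kappa$. By (c), when $d(K)\ge1$ this Lipschitz threshold has the optimal order as $\kappa\to0$. Part (c) applies to Gauss curvature for every $m\ge3$.

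## 2. Tools

### 2.1 Quoted results

**(Q1)** [S1, Lemma 5.3 and its proof]. Let smooth solutions $X_j$ converge to a limit solution $X$. A point of $\partial X\cap\Omega$ is singular if and only if it lies in an open geodesic segment contained in $\partial X$. Near any other point, the principal curvatures of $\partial X_j$ are uniformly bounded for large $j$.

**(Q2)** [S1, Theorem 1.1]. If $\Omega$ is convex, each singular point lies in a set $F\subset X$ that is the convex hull of a closed subset of $\partial\Omega$ and satisfies $F\cap\Omega\subset\operatorname{Sing}X$. Here $\partial\Omega$ includes ideal points.

**(Q3)** [S2, Theorem 1.1]. Let $\hat\Sigma$ be a smooth compact hypersurface with embedded boundary, positive principal curvatures and $K$-curvature greater than $\kappa$. Suppose it lies in a ball of radius at most $1/\kappa$. Then there is a smooth compact immersed hypersurface $\Sigma$ with the same boundary, positive principal curvatures, $K$-curvature $\kappa$, and $\Sigma<\hat\Sigma$. The last relation means that $\hat\Sigma$ is a graph over $\Sigma$ along its outward normal geodesics, with the region swept out lying on the convex side of $\hat\Sigma$.

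**(Q4)** [GSX], in the form [S1, Theorem 1.2]. If $0<\kappa<1$ and $E^c$ is a proper open set with $C^2$ boundary, then a Plateau solution for $E$ exists.

### 2.2 Subsolutions

Regard $K$ as a function of positive semidefinite matrices. It is concave and monotone, and the min–max principle gives
$$
K(T^{\top}AT)\le\|T\|^2K(A). \tag{4}
$$

A *$c$-subsolution*, where $c>0$, is a convex function $u$ whose Alexandrov Hessian satisfies $K(D^2u)\ge c$ almost everywhere. We say *subsolution* when the value of $c$ is unimportant.

**Lemma 4.** *The class of $c$-subsolutions is closed under mollification, locally uniform limits and locally bounded countable suprema. If $u$ is a $c$-subsolution, $U$ is $C^2$, and $u-U$ has a local maximum at $x$, then $D^2U(x)>0$ and $K(D^2U(x))\ge c$.*

*Proof.* The distributional Hessian dominates its absolutely continuous part. By Jensen's inequality, the mollifications $u_\delta$ therefore satisfy $K(D^2u_\delta)\ge c$. Conversely, this property implies that $u$ is a $c$-subsolution, since $D^2u_\delta\to D^2u$ almost everywhere. Closure under limits follows.

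The Hessian of $\max(u_1,u_2)$ agrees almost everywhere with that of $u_1$ or $u_2$. This gives closure under finite maxima, and then under countable suprema.

Finally, $u_\delta-U-|\cdot-x|^4$ has local maxima converging to $x$. Hence $D^2U(x)\ge0$ and $K(D^2U(x))\ge c$. The matrix is positive definite because $K$ vanishes on singular matrices. ∎

We use the Klein model, in which hyperbolic and Euclidean convexity agree. The graph of a convex $C^2$ function $u$ has hyperbolic second fundamental form
$$
\frac{D^2u}{\sqrt{1-|x|^2-u^2}\,\sqrt{1+|Du|^2-(u-x\cdot Du)^2}}.
$$
At points where $|x|^2+u^2\le\frac12$ and $|Du|\le L$, the denominator is bounded above and below, and the induced metric is comparable to $|dx|^2$. The ordered principal curvatures are thus comparable to the ordered eigenvalues of $D^2u$. In particular,
$$
C_L^{-1}K(D^2u)\le K(\text{graph of }u)\le C_LK(D^2u). \tag{5}
$$

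Let smooth solutions $X_j$ converge to a limit solution $X$. Centre the model at a point of $\partial X\cap\Omega$, with the positive vertical axis passing through an interior point of $X$. Near the origin, $\partial X_j$ and $\partial X$ are graphs of uniformly Lipschitz convex functions $u_j\to u$. By (5) and Lemma 4, *the boundary of a limit solution is locally the graph of a subsolution*.

The next lemma produces limit solutions from subsolutions. From now on, write $x=(y,z)\in\mathbb R^k\times\mathbb R^n$, where $n=m-k$.

**Lemma 5.** *Let $w$ be a subsolution near $0$, and let $\kappa>0$. There are $r,\rho>0$, a convex function $u\ge w$ on $\bar B_r$ with $u=w$ on $\partial B_r$, and a limit solution $X$ in a convex open set $\Omega$, such that*
$$
\partial X\cap\Omega=\rho\cdot\operatorname{graph}(u|_{B_r}).
$$
*In particular, $u=w$ on each disc $\bar B_r\cap\{z=z_0\}$ on which $w$ is constant.*

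*Proof.* Choose $r$ so that $w$ is a Lipschitz $c$-subsolution on $B_{3r}$. Take mollifications $w_j\to w$ on $\bar B_{2r}$, choose $N>\sup_j\|w_j\|_\infty$, and set
$$
\hat X_j=\rho\cdot\{|x|\le2r,\ w_j(x)\le t\le N\},\qquad \hat\Sigma_j=\rho\cdot\operatorname{graph}(w_j|_{\bar B_r}).
$$
Dilation by $\rho$ preserves slopes and multiplies Hessians by $1/\rho$. By (5), for one small $\rho$, (Q3) applies to every $\hat\Sigma_j$. It yields hypersurfaces $\Sigma_j$.

Replace $\hat\Sigma_j$ by $\Sigma_j$ in $\partial\hat X_j$. The pieces meet at a convex angle, because $\hat\Sigma_j$ lies on the outer side of $\Sigma_j$. The result is a closed, connected, locally convex hypersurface of dimension $m\ge2$ with a point of strict convexity. By van Heijenoort's theorem [vH], such a hypersurface is embedded and bounds a convex body, which we call $X_j$.

Every point of $\partial\hat X_j$ lies on $\partial X_j$ or on an outward normal ray of $X_j$. So $\partial\hat X_j$ misses the interior of $X_j$. The two bodies share interior points, and hence $X_j\subset\hat X_j$. Consequently
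$$
X_j=\rho\cdot\{|x|\le2r,\ u_j(x)\le t\le N\},
$$
where $u_j\ge w_j$ is convex and equals $w_j$ for $r\le|x|\le2r$.

The $u_j$ are uniformly Lipschitz. Pass to a convergent subsequence and take $\Omega=\rho\cdot(B_r\times(-N,N))$. The last assertion follows from the convexity of $u$. ∎

### 2.3 A Hessian formula

All our barriers are variants of the examples of Pogorelov and Caffarelli. They have the form
$$
W(y,z)=g(y)\,\Phi(\xi),\qquad \xi=z/g(y),\qquad g>0.
$$
Put $\psi=\xi\cdot D\Phi-\Phi$. Differentiating $D_zW=D\Phi$ and $D_yW=-\psi\,Dg$ gives
$$
D^2W=T^{\top}\begin{pmatrix}-\psi\,D^2g&0\\0&g^{-1}D^2\Phi\end{pmatrix}T,\qquad T(\eta,\zeta)=\big(\eta,\ \zeta-(Dg\cdot\eta)\,\xi\big). \tag{6}
$$
Here $\|T^{\pm1}\|\le1+|\xi||Dg|$.

If $\Phi$ is convex, $\Phi(0)=0$ and $g$ is concave, then $W$ is convex. Indeed, $\tau\Phi(z/\tau)$ is convex in $(z,\tau)$ and non-increasing in $\tau$.

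If $\Phi(\xi)=\phi(s)$ with $s=|\xi|$, then $\psi=s\phi'-\phi$. The eigenvalues of $D^2\Phi$ are then $\phi''=\psi'/s$ and $(\phi'/s)^{[n-1]}$.

## 3. Proof of Theorem 1

Write $b=b_{k,\varepsilon}$. This function is continuous, because $K$ is continuous and strictly increasing in each variable in the open cone. By homogeneity,
$$
\Psi(s):=s\,b(s)=\max\big\{h\in[0,s]:\ K\big(h^{[k]},\,h/s^2,\,(1/s)^{[n-1]}\big)\le\varepsilon\big\}.
$$
The constraints weaken as $s$ increases, so **$\Psi$ is non-decreasing**. Therefore
$$
\int_s^{2s}b(\tau)\,\frac{d\tau}{\tau}\ge\frac{b(s)}2\qquad(s\le\tfrac12).
$$
So convergence in (1) forces $b(s)\to0$ as $s\to0$. For $m=2$ we have $b=\min\{1,\varepsilon s/K(s^2,1)\}$, which shows that (1) is equivalent to (2).

### 3.1 Divergence excludes faces

**Proposition 6.** *If $k>d(K)$, no subsolution is affine on a $k$-dimensional disc.*

*Proof.* The case $k=m$ is clear. Suppose that $k<m$ and that such a subsolution $u$ exists. Apply a rigid motion and a dilation, and subtract an affine function. We may then assume that $u$ is an $L$-Lipschitz $c$-subsolution near $\{|y|\le1,\ |z|\le1\}$, with $u(y,0)=0$ for $|y|\le1$.

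Fix $\varepsilon<c/(100(L+1))$. By hypothesis, $\int_0^1\Psi(s)s^{-2}ds=\infty$. For $0<\delta\le1$, define
$$
\psi_\delta(s)=\int_{s/e}^{s}(\Psi(\tau)-\delta)_+\,\frac{d\tau}{\tau}.
$$
This function is $C^1$ and vanishes on $[0,\delta]$. Since $\Psi$ is monotone,
$$
(\Psi(s/e)-\delta)_+\le\psi_\delta(s)\le s\,b(s),\qquad 0\le\psi_\delta'(s)\le b(s). \tag{7}
$$
The integral $\int_0^1\psi_\delta(s) s^{-2}ds$ is continuous in $\delta$, vanishes at $\delta=1$, and tends to infinity as $\delta\to0$. Choose $\delta$ so that it equals $L$. Write $\psi=\psi_\delta$ and set
$$
\phi(s)=s\int_0^s\psi(\tau)\,\tau^{-2}\,d\tau .
$$
Then $\phi$ is $C^2$ and vanishes near $0$. It satisfies $s\phi'-\phi=\psi$, $\phi(1)=L$ and $0\le\phi'\le L+1$.

Let $g=(1-|y|^2)^2$ and define
$$
U=g\,\phi(|z|/g)\quad\text{on }\mathcal D=\{|y|<1,\ |z|<g(y)\}.
$$
The function $U$ is $C^2$ in $\mathcal D$ and continuous on its closure. On $\partial\mathcal D$ we have $U=L|z|\ge u$, while $U(0)=u(0)=0$. So $u-U$ attains its maximum at an interior point. By Lemma 4, $D^2U>0$ and $K(D^2U)\ge c$ there.

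At that point $s=|z|/g>0$, and (6) forces $-D^2g>0$. Since
$$
-D^2g=4(1-|y|^2)I-8\,y\otimes y,
$$
this gives $|y|^2<1/3$, and hence $g>4/9$. Also $-D^2g\le4I$ and $\|T\|\le5$. By (4), (6) and (7),
$$
K(D^2U)\le25\cdot\frac{4(L+1)}{s}\,K\big((bs^2)^{[k]},b,1^{[n-1]}\big)\le100(L+1)\varepsilon<c,
$$
where $b=b(s)$. This is a contradiction. ∎

Limit solutions are locally graphs of subsolutions, so this proves Theorem 1(a).

### 3.2 Convergence produces faces

**Lemma 7.** *If $1\le k\le d(K)$, there are $s_1\in(0,\frac14]$, $c_1>0$ and a convex function $\phi\in C^1[0,s_1]\cap C^2(0,s_1]$ with $\phi(0)=0$, $\phi'\ge1$ and*
$$
K\big((s\phi'-\phi)^{[k]},\ \phi'',\ (\phi'/s)^{[n-1]}\big)\ge c_1\qquad(0<s\le s_1). \tag{8}
$$

*Proof.* Take $\varepsilon$ as in (1). Since $b(s)\to0$, we can choose $s_1\le\frac14$ with $b<1$ on $(0,s_1]$. On this interval,
$$
K\big((bs^2)^{[k]},b,1^{[n-1]}\big)=\varepsilon s .
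$$
By (1), we may define $\phi$ by
$$
\phi''(s)=\frac{b(s)+b(2s)}{s},\qquad\phi'(0)=1,\qquad\phi(0)=0 .
$$
Then $\phi''\ge b/s$ and $\phi'/s\ge1/s$. Moreover,
$$
s\phi'-\phi=\int_0^s\big(b(\tau)+b(2\tau)\big)d\tau\ \ge\ \frac12\int_s^{2s}\frac{\Psi(\tau)}{\tau}\,d\tau\ \ge\ \frac{s\,b(s)}{3}.
$$
So (8) holds with $c_1=\varepsilon/3$. ∎

*Proof of Theorem 1(b).* Take $\phi$ from Lemma 7, put $g=\sqrt{1-|y|^2}$, and let $w=g\,\phi(|z|/g)$. By (4), (6) and (8), $w$ is a subsolution near $0$. It satisfies $w\ge|z|$ and $w(y,0)=0$.

The function $u$ given by Lemma 5 therefore satisfies $u\ge|z|$ and $u(y,0)=0$. The supporting hyperplane $\{t=0\}$ meets $\partial X\cap\Omega$ in a disc of dimension exactly $k$. This disc is singular by (Q1). ∎

*Proof of Theorem 1(c).* Suppose $d(K)=0$ and the estimate fails. After applying isometries, we obtain solutions $X_j$ with the same $x_0,r,R$ whose largest curvatures at $x_0$ tend to infinity. A subsequence converges to a limit solution $X$ with $x_0\in\partial X$. By (a), $S_1(X)=\emptyset$. Then (Q1) bounds the curvatures at $x_0$, a contradiction.

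Now suppose $d(K)\ge1$ and the estimate holds. The smooth solutions approximating the example in (b) then have uniformly bounded principal curvatures near the origin. Since $K=\kappa$ and $K$ vanishes on the boundary of the cone, these curvatures also have a uniform positive lower bound. The limit is then strictly convex near the origin, a contradiction. ∎

## 4. Proof of Theorem 2

For monomial type, $K((bs^2)^{[k]},b,1^{[n-1]})\asymp b^{A_{k+1}}s^{2A_k}$. Hence, for each fixed $\varepsilon$,
$$
b_{k,\varepsilon}(s)\asymp\min\{1,\ s^{(1-2A_k)/A_{k+1}}\}.
$$
So (1) holds exactly when $A_k<1/2$.

Fix such a $k$ and write $\Delta=\Delta_k$. For $\beta\in\mathcal P_k$, put $\beta_1=\dots=\beta_k=0$.

### 4.1 The upper bound

**Lemma 8.** *For each $\beta\in\mathcal P_k$ there is $\tau\in[0,1]$ with*
$$
\sum_{i=1}^m\big[(\tau-\beta_i)_++1-\beta_i\big]\le(1+\tau)\Delta. \tag{9}
$$

*Proof.* The pairs $(\beta,\tau)$ satisfying (9) form a convex set. It therefore suffices to treat the extreme points of $\mathcal P_k$.

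The coordinates of an extreme point take at most one value in $(0,1)$. Otherwise two blocks of equal coordinates could be perturbed, with either sign, while keeping $\sum a_i\beta_i$ fixed. So we can choose $\tau$ with all $\beta_i\in\{0,\tau,1\}$. In each of these three cases,
$$
(\tau-\beta_i)_++1-\beta_i=(1+\tau)\frac{1-\beta_i}{1+\beta_i}.
$$
Summing over $i$ gives (9). ∎

**Proposition 9.** *Let $u$ be an $L$-Lipschitz subsolution near a closed ball $\bar B$, and let $\rho>0$. Let $Z$ be the set of $x$ such that $B_\rho(x)\subset B$ and $u$ is affine on a $k$-disc of radius $\rho$ centred at $x$. Then $\mathcal H^\Delta(Z)<\infty$.*

Testing sections with paraboloids and adding $|x|^2/2$ to $u$ are devices used in [M] and [Hu]. To obtain the fractional exponent, we cover by anisotropic boxes and pack their duals in slope space. This is in the spirit of the economic cap covering theorem [BL].

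*Proof.* Let $h>0$ be small. Constants below are independent of $h$ and of $x\in Z$.

*Step 1: approximate subgradients.* For $x\in Z$, choose $p\in\partial u(x)$ and put
$$
\tilde u(v)=u(x+v)-u(x)-p\cdot v,\qquad Q=\{v\in\bar B-x:\ \tilde u(v)\le h\}.
$$
The convex body $Q$ contains $B_{h/(2L)}$ and a centred $k$-disc of radius $\rho$. Let $Q^\circ$ be its polar. We claim that
$$
u(x')\ge u(x)+q\cdot(x'-x)-h\qquad(q\in p+hQ^\circ,\ x'\in\bar B). \tag{10}
$$
Put $v=x'-x$. If $v\in Q$, then $(q-p)\cdot v\le h$ and $\tilde u(v)\ge0$. If $v\notin Q$, then $hv/\tilde u(v)\in Q$ by convexity, so $(q-p)\cdot v\le\tilde u(v)$. Both cases give (10).

*Step 2: their shape.* By John's theorem, there are a centred ellipsoid $J$ and a point $q_0$ with
$$
q_0+J\subset hQ^\circ\subset q_0+mJ.
$$
Let $\ell_1\le\dots\le\ell_m$ be the semi-axes of $J$. The ball and the disc contained in $Q$ give $\ell_m\le2L$ and $\ell_k\le h/\rho$.

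Since $0\in Q^\circ$, we have $hQ^\circ\subset2mJ$. Hence $Q\supset\frac h{2m}J^\circ$. In principal coordinates for $J$, consider
$$
\tilde u(v)-\frac{8m^2}{h}\sum_i\ell_i^2v_i^2 .
$$
This function vanishes at $0$ and is at most $-h$ on the boundary of $\frac h{2m}J^\circ$. It therefore has an interior maximum, and Lemma 4 gives
$$
\prod_i(\ell_i^2/h)^{a_i}\ge c>0. \tag{11}
$$

Define $\beta_i\in[0,1]$ by $h^{-\beta_i}=\min\{h^{-1},\max\{1,\ell_i^2/h\}\}$. These numbers are non-decreasing in $i$, vanish for $i\le k$, and satisfy
$$
\ell_i+\sqrt h\asymp h^{(1-\beta_i)/2}. \tag{12}
$$
We have $\ell_i^2/h\le Ch$ for $i\le k$ and $\ell_i^2/h\le Ch^{-\beta_i}$ for $i>k$. So (11) yields
$$
\sum_{i>k}a_i\beta_i\ge A_k-C/|\log h|.
$$
For $i>k$, replace $\beta_i$ by $(1-\theta)\beta_i+\theta$, where $\theta=C'/|\log h|$. Since $1-A_k>A_k$, a large fixed $C'$ makes $\beta\in\mathcal P_k$. Since $h^\theta=e^{-C'}$, (12) remains valid.

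*Step 3: covering by boxes.* Put $G_x=J+\bar B_{\sqrt h}$ and $o_x=x+p+q_0$. Let $x,x'\in Z$, $\xi\in o_x+G_x$ and $\xi'\in o_{x'}+G_{x'}$. Adding (10) at $x$ and at $x'$ gives
$$
(\xi-\xi')\cdot(x'-x)\le2h+2\sqrt h\,|x'-x|-|x'-x|^2\le3h .
$$

Suppose that $o_x+\frac12G_x$ and $o_{x'}+\frac12G_{x'}$ share a point $\xi'$. Taking $\xi=\xi'+v/2$ shows that $v\cdot(x'-x)\le6h$ for all $v\in G_x$. Thus $x'$ lies in the box $R_x$ centred at $x$, aligned with the axes of $J$, whose half-sides are
$$
\frac{6h}{\ell_i+\sqrt h}\asymp h^{(1+\beta_i)/2}.
$$

The sets $o_x+\frac12G_x$ lie in a fixed ball, and each has volume at least $ch^{m/2}$. Choose a maximal disjoint family of them, indexed by points $x_1,\dots,x_N$. Then
$$
Z\subset\bigcup_jR_{x_j},\qquad\sum_j|G_{x_j}|\le C. \tag{13}
$$

*Step 4: subdividing the boxes.* For a box $R_x$, take $\tau$ from Lemma 8. The box is covered by at most $C\prod_ih^{-(\tau-\beta_i)_+/2}$ cubes of side $h^{(1+\tau)/2}$. By (9) and (12), the sum of the $\Delta$-th powers of their diameters is at most
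$$
Ch^{\frac12[(1+\tau)\Delta-\sum_i(\tau-\beta_i)_+]}\le Ch^{\frac12\sum_i(1-\beta_i)}\le C|G_x| .
$$
By (13), $Z$ is covered by sets of diameter at most $C\sqrt h$ whose diameters have $\Delta$-th powers summing to at most $C$. Let $h\to0$. ∎

*Proof of Theorem 2(a).* In local graph coordinates, $S_k(X)$ is covered by countably many sets $Z$ as in Proposition 9. This gives $\sigma$-finiteness.

For $k=1$, apply (Q2) in a small ball $\Omega'\subset\Omega$. Let $x$ be a singular point in a fixed smaller concentric ball. By Carathéodory's theorem in Klein coordinates, $x=\sum t_iy_i$ is a convex combination of at most $m+2$ points of $F\cap\partial\Omega'$. We may assume $t_1\ge1/(m+2)$.

Both points $x\pm t_1(y_1-x)$ are convex combinations of the $y_i$. So $x$ is the centre of a segment in $\partial X$ whose length is bounded below uniformly. Locally, a single set $Z$ therefore suffices. ∎

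### 4.2 Sharpness

We follow Mooney's strategy [M] of placing translates of a singular subsolution along a Cantor set.

The constant vector with entries $A_k/(1-A_k)\in(0,1)$ belongs to $\mathcal P_k$. Hence the points with $0<\beta_i<1$ for all $i>k$ are dense in $\mathcal P_k$. Fix such a point. Index the coordinates of $z$ by $i=k+1,\dots,m$, and put
$$
\alpha_i=\frac{1-\beta_i}{1+\beta_i}\in(0,1),\qquad\Phi(\xi)=\sum_{i>k}|\xi_i|^{1+\alpha_i},\qquad g=3-|y|^2 .
$$

On $\{|y|<1,\ |z_i|<2\}$, the convex function $W=g\,\Phi(z/g)$ satisfies $0\le W\le\Phi(z)$. At a point where all $\xi_i\ne0$, let $h=\max_i|\xi_i|^{1+\alpha_i}<1$. Then
$$
\psi=\sum_i\alpha_i|\xi_i|^{1+\alpha_i}\ge ch,\qquad \Phi_{ii}=\alpha_i(1+\alpha_i)|\xi_i|^{\alpha_i-1}\ge ch^{-\beta_i}.
$$
By (4) and (6),
$$
K(D^2W)\ge ch^{A_k-\sum a_i\beta_i}\ge c .
$$
So $W$ is a subsolution.

Fix $\gamma\in(0,\frac12)$ and put $\mu_i=\gamma^{1/\alpha_i}<\gamma$. Define Cantor sets $C_i$ and increasing functions $f_i$ on them by
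$$
C_i=\Big\{\sum_{j\ge1}\omega_j\mu_i^j:\ \omega_j\in\{0,1\}\Big\},\qquad f_i\Big(\sum_j\omega_j\mu_i^j\Big)=\sum_j\omega_j\gamma^j .
$$
Extend $f_i$ affinely across the gaps and by constants outside. Let $V_i(r)=\int_0^rf_i$.

Suppose $r,r'\in C_i$ first differ in digit $j$. Then $|r-r'|\le2\mu_i^j$. Between them lies a gap of length at least $c\mu_i^j$, across which $f_i$ increases linearly by at least $c\gamma^j$. Therefore
$$
V_i(r')-V_i(r)-f_i(r)(r'-r)\ge c\mu_i^j\gamma^j\ge c'|r'-r|^{1+\alpha_i}. \tag{14}
$$

Let $\mathcal C=\prod_i C_i$, $V(z)=\sum_i V_i(z_i)$ and $M=1/c'$. On the unit ball, define
$$
w(y,z)=\sup_{\zeta\in\mathcal C}\Big\{M\big[V(\zeta)+DV(\zeta)\cdot(z-\zeta)\big]+W(y,z-\zeta)\Big\}.
$$
A countable dense set of $\zeta$ gives the same supremum, so $w$ is a subsolution by Lemma 4. By (14), $w(y,z)=MV(z)$ whenever $z\in\mathcal C$.

Lemma 5 now gives a limit solution for which $S_k(X)$ contains a bi-Lipschitz copy of $(\mathbb R^k\times\mathcal C)\cap B_r$. Every neighbourhood of $0$ in $C_i$ has Hausdorff dimension $\log2/\log(1/\mu_i)$. Hence
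$$
\dim_{\mathcal H}S_k(X)\ge k+\frac{\log2}{\log(1/\gamma)}\sum_{i>k}\alpha_i .
$$
Letting $\gamma\to\frac12$ and optimizing over $\beta$ proves Theorem 2(b).

### 4.3 Curvature quotients

Put $j=m-l$. Then $\sigma_m/\sigma_l\asymp\lambda_1\cdots\lambda_j$. So $a_i=1/j$ for $i\le j$, and $a_i=0$ otherwise. Thus $A_k<1/2$ means $2k<j$, and the constraint defining $\mathcal P_k$ is $\sum_{k<i\le j}\beta_i\ge k$.

In particular $\tau:=\beta_j\in[k/(j-k),1]$. Using $\beta_i\le\tau$ for $i\le j$ and $\beta_i\ge\tau$ for $i>j$, we get
$$
m-\Big(k+\sum_{i>k}\frac{1-\beta_i}{1+\beta_i}\Big)=\sum_{i>k}\frac{2\beta_i}{1+\beta_i}\ge\frac{2(k+l\tau)}{1+\tau}.
$$
The right side is monotone in $\tau$, with endpoint values $2k(m-k)/j$ and $k+l$. The left side attains the first value when $\beta_i=k/(j-k)$ for all $i>k$. It attains the second when the last $k+l$ coordinates equal $1$ and the others equal $0$. This proves (3). ∎

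## 5. Proof of Theorem 3

Put $\delta=\operatorname{artanh}\kappa$. For a closed half-space $H$, let $N_\delta(H)$ be its closed $\delta$-neighbourhood, including its ideal boundary $\partial_\infty H$. We use the standard equidistant barriers.

**Lemma 10.** *Let $X$ be a Plateau solution for $E$. If $E\subset\partial_\infty H$, then $X\subset N_\delta(H)$. If $\partial_\infty H\subset E$, then $N_\delta(H)\subset X$.*

*Proof.* By perturbing $H$, we may assume in each case that the smaller ideal set lies in the interior of the larger.

In the first case, $\operatorname{dist}(\cdot,H)$ vanishes on $X\cap\mathbb H^{m+1}$ outside a compact set. If its maximum $d$ is positive, then $X$ touches $\partial N_d(H)$ from inside. That hypersurface has all principal curvatures equal to $\tanh d$. So $\kappa\ge\tanh d$.

In the second case, $H\subset X$, and $\operatorname{dist}(\cdot,H)$ is positive and proper on $\partial X\cap\mathbb H^{m+1}$. Let $d$ be its minimum. Then $N_d(H)$ touches $\partial X$ from inside, so $\kappa\le\tanh d$. ∎

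*Proof of (a) and (b).* Choose proper closed sets $E_j\downarrow E$ whose complements have smooth boundary. By (Q4), they have Plateau solutions $X_j$. Let $X$ be a subsequential limit.

The set $X$ contains the convex hull of $E$, which has non-empty interior under either hypothesis. So $X$ is a limit solution in $\mathbb H^{m+1}$.

If $y\notin E$, some closed round ball omits $y$ and contains $E_j$ for all large $j$. Lemma 10 then gives $y\notin X$. Hence $X\cap\partial_\infty\mathbb H^{m+1}=E$. Part (a) now follows from Theorem 1(a) and (Q1).

For (b), suppose $X$ has a singular point. By (Q2), $\partial X$ contains a geodesic ray ending at some $y\in E$. Use the upper half-space model with $y=0$. By hypothesis, there are $\theta\in(0,\pi/2)$ with $\cos\theta<\kappa$ and non-zero points $x_i\to0$ such that
$$
\bar B(x_i,|x_i|\sin\theta)\subset E .
$$
This is automatic if $y$ is interior to $E$.

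Let $H_i$ be the half-space over this ball. Applying Lemma 10 to the $X_j$ and passing to the limit gives $N_\delta(H_i)\subset X$. The point $P_i=(0,|x_i|\cos\theta)$ lies at distance $d$ from $H_i$, where $\sinh d=\cot\theta$. Thus $\tanh d=\cos\theta<\kappa$.

So $X$ contains the balls of fixed radius $\delta-d>0$ about the points $P_i$. Every geodesic ray ending at $0$ is asymptotic to the vertical axis, and therefore enters the interior of these balls for large $i$. This is impossible for a ray in $\partial X$. ∎

*Proof of (c).* We use a barrier invariant under translations along a geodesic. Bonsante and Fillastre [BF] give a related Pogorelov-type example in Minkowski space.

Take $\phi,s_1,c_1$ from Lemma 7 with $k=1$. Suppose that $\kappa\le as_1/4$ and that $X$ is a Plateau solution for $E_a$. We show that $\kappa\ge c'a$ with $c'=c'(K)>0$.

Use Klein coordinates $q=(y,z,t)\in\mathbb R\times\mathbb R^{m-1}\times\mathbb R$, in which $E_a$ is the part of the unit sphere where $t\ge a|z|$. Put $g=\sqrt{1-y^2}$. By convexity, $X$ contains every point of the unit ball with $t\ge a|z|$.

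The distance $d$ from $q$ to a hyperplane through the origin with unit normal $\nu$ satisfies $\sinh d=|\nu\cdot q|/\sqrt{1-|q|^2}$. Apply Lemma 10 to the half-spaces $\{t\ge a\,\omega\cdot z\}$ with $|\omega|=1$. Since $\sqrt{1+a^2}\sinh\delta\le2\kappa$, we obtain $t\ge a|z|-2\kappa g$ on $X$.

Consequently, over the ellipsoid $\{|z|<g/2\}$, the lower boundary of $X$ lies inside $\mathbb H^{m+1}$. It is the graph of a smooth convex function $u$ with
$$
a|z|-2\kappa g\le u\le a|z|. \tag{15}
$$
In particular $|u|\le\frac12$. By convexity, $|Du(0,z)|\le4$ for $|z|\le\frac14$. These bounds hold for every Plateau solution for $E_a$.

On $\mathcal D=\{|y|<1,\ |z|<s_1g\}$, define
$$
w=\eta a\,g\,\phi(|z|/g),\qquad\eta=\frac{s_1}{2\phi(s_1)} .
$$
Where $|z|=s_1g$, (15) gives $w=as_1g/2\le u$. Both functions tend to $0$ as $y\to\pm1$.

On the axis $z=0$ we have $u\le0=w$. Equality cannot hold identically there, since $\partial X\cap\mathbb H^{m+1}$ contains no segment. So $w-u$ has a positive maximum $M$ at some point $(y_0,z_0)\in\mathcal D$.

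Apply the hyperbolic isometry
$$
(y,z,t)\longmapsto\frac{(y-y_0,\ g(y_0)z,\ g(y_0)t)}{1-y_0y}.
$$
It preserves $z/g$ and $t/g$, so it preserves $E_a$ and the graph of $w$. It sends the graph of $w-M$ to that of $w-\ell$, where $\ell(y)=M(1+y_0y)/g(y_0)$ is affine.

The image of $X$ is another Plateau solution for $E_a$. Its graph function $\hat u$ satisfies $\hat u\ge w-\ell$ on $\mathcal D$, with equality at a point $(0,z')$ where $|z'|<s_1$. Since $\hat u$ is smooth and $w(0,z)\ge\eta a|z|$, we have $z'\ne0$.

At $(0,z')$ we therefore have $D^2\hat u\ge D^2w$. There $g=1$, $g'=0$ and $g''=-1$. By (5) with $L=4$, together with (6) and (8),
$$
\kappa\ge C_4^{-1}K(D^2\hat u)\ge C_4^{-1}K(D^2w)\ge C_4^{-1}\eta c_1\,a .
$$
Any positive $c_K<\min\{s_1/4,\ \eta c_1/C_4\}$ thus has the required property. ∎
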